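\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\A{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\KK{{\mathcal K}}

\begin{document}
\title[Classifying Cohen--Macaulay binomial edge ideals]{The complexity of classifying Cohen--Macaulay binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H10, 05E40; Secondary 13F65, 68Q17}
\keywords{Binomial edge ideal, Cohen--Macaulay, unmixed, coNP-hard}

\begin{abstract}
We prove that deciding whether a binomial edge ideal is Cohen--Macaulay is coNP-hard over every field, already for weakly chordal graphs. Hence no efficiently verifiable list of constructions produces exactly these ideals, unless NP${}={}$coNP. In contrast, we give explicit polynomial-time criteria for chordal graphs, for traceable graphs, and for Serre's condition $(S_2)$ on any unmixed binomial edge ideal.
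\end{abstract}

\maketitle

\section*{Introduction}

Since Villarreal's work on edge ideals \cite{Vi}, a basic problem about any ideal attached to a graph has been to describe the graphs for which it is Cohen--Macaulay. A model answer is the theorem of Herzog and Hibi \cite{HH} on edge ideals of bipartite graphs. It tells how to build all the graphs in question, and how to recognize one quickly.

Let $K$ be a field and $G$ a simple graph on $[n]$. The \emph{binomial edge ideal} $J_G\subset R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, defined in \cite{HHHKR} and \cite{Oh}, has the generators $x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$. We call $G$ Cohen--Macaulay or unmixed when $R/J_G$ is so.

Ene, Herzog and Hibi \cite{EHH} determined the Cohen--Macaulay block graphs and closed graphs. Rauf and Rinaldo \cite{RR} showed that the property is preserved by gluing at a free vertex and by forming a cone over two components. Both papers regard a full classification as out of reach, but much has been done since. Bolognini, Macchia and Strazzanti constructed all bipartite Cohen--Macaulay graphs \cite{BMS1}. In \cite{BMS2} they showed that Cohen--Macaulay graphs are \emph{accessible}, conjectured the converse, and proved it for chordal and for traceable graphs. Accessibility is equivalent to Serre's condition $(S_2)$ \cite{LMRR,BMRS2}, and it is the basis of the computer search in \cite{BMRS1}.

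Accessibility is a condition on all minimal primes of $J_G$, and there may be exponentially many. So it does not answer the question underlying \cite{RR}: can the Cohen--Macaulay graphs be built, or recognized, by rules that are easy to check? We show that in general they cannot, unless standard complexity classes collapse.

To a Boolean formula $\Phi$ we attach a graph $G_\Phi$ whose number of vertices is linear in the size of $\Phi$. Theorem \ref{the:sat} says that $G_\Phi$ is Cohen--Macaulay if $\Phi$ is unsatisfiable, and is not even unmixed otherwise. Thus the Cohen--Macaulay property is coNP-hard over every field, while unmixedness and accessibility are coNP-complete (Theorem \ref{the:hard}). By Corollary \ref{cor:rules}, gluing and cones cannot be extended to a complete list of efficiently verifiable constructions, unless NP${}={}$coNP. We do not assume the conjecture of \cite{BMS2}. It would improve ``coNP-hard'' to ``coNP-complete''.

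The idea of representing the clauses by a clique comes from the proofs in \cite{CS,SS} that unmixedness of monomial edge ideals is coNP-complete. Here the variables need a different encoding, and we must obtain Cohen--Macaulayness rather than unmixedness alone. Two constructions in Section \ref{sec:con} provide this.

We then locate the difficulty. Theorem \ref{the:local} shows that a connected unmixed graph is accessible if and only if no minimal separator has three full components. Moreover, only the common neighbourhoods of pairs of vertices need to be inspected. So the hard part of accessibility is unmixedness.

The graphs $G_\Phi$ are weakly chordal; in particular all their induced cycles have length at most four. For chordal graphs the situation changes: Theorem \ref{the:chordal} characterizes the Cohen--Macaulay ones by four conditions that can be tested in polynomial time. This extends \cite[Theorem 1.1]{EHH} and \cite[Corollary 2.11]{RR} from block graphs to all chordal graphs. Theorem \ref{the:trace} does the same for traceable graphs. These two theorems use the corresponding cases of the conjecture, proved in \cite{BMS2}.

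\section{Preliminaries}\label{sec:pre}

This section fixes notation and collects the known results that we need.

For $U\subseteq V(G)$ let $G[U]$ be the induced subgraph, and put $G\setminus U=G[V(G)\setminus U]$. We identify components with their vertex sets, and call a nonempty set $U$ connected if $G[U]$ is. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N[v]=N(v)\cup\{v\}$. A vertex $v$ is \emph{free} if $N[v]$ is a clique. The graph $G_v$ arises from $G$ by making $N[v]$ a clique.

A graph is \emph{chordal} if it has no induced cycle of length at least four. It is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five. It is \emph{traceable} if it has a Hamiltonian path.

Let $c(T)$ be the number of components of $G\setminus T$. We call $T$ a \emph{cut set} if every $t\in T$ has neighbours in at least two of these components; this is the cut point property of \cite{RR}. By \cite[Section 3]{HHHKR}, $J_G$ is radical, its minimal primes $P_T$ are indexed by the cut sets, and
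\[
\dim R/P_T=n-|T|+c(T).
\]
In particular $\dim R/J_G=n+c(\emptyset)$ if $G$ is unmixed. A graph is Cohen--Macaulay if and only if its components are, and complete graphs are Cohen--Macaulay. The graph $G$ is \emph{accessible} if it is unmixed and every nonempty cut set $T$ contains a vertex $t$ such that $T\setminus\{t\}$ is a cut set.

Part (b) of the next lemma is \cite[Lemma 2.5]{RR} together with \cite[Lemma 3.1]{BMRS1}.

\begin{Lemma}\label{lem:basic}
Let $G$ be connected.
\begin{enumerate}
\item[(a)] For every $U\subseteq V(G)$ there is a cut set $T$, disjoint from $U$, such that distinct components of $G[U]$ lie in distinct components of $G\setminus T$.
\item[(b)] $G$ is unmixed if and only if $c(T)=|T|+1$ for all cut sets $T$. In this case $c(T)\leq |T|$ for all other sets $T\subseteq V(G)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $t\in T$ has neighbours in at most one component of $G\setminus T$, then removing $t$ from $T$ merges no components and increases $c(T)-|T|$. Repeating this step leads to a cut set. Starting from $V(G)\setminus U$ we get (a). Together with the dimension formula we get (b).
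\end{proof}

A component $A$ of $G\setminus S$ is a \emph{full component} of $S$ if $N(A)=S$. A \emph{minimal separator} of a connected graph is a set with at least two full components. It is a nonempty cut set. An inclusion-minimal set separating two given connected sets is a minimal separator, and the components containing those two sets are full. Hence every cut set is a union of minimal separators.

\begin{Theorem}\label{the:known}
The following statements hold.
\begin{enumerate}
\item[(a)] \cite[Theorem 2.7]{RR} Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected and share exactly one vertex, which is free in both. Let $R_i$ be the polynomial ring of $G_i$. Then
\[
\depth R/J_G=\depth R_1/J_{G_1}+\depth R_2/J_{G_2}-2,
\]
and $G$ is Cohen--Macaulay if and only if $G_1$ and $G_2$ are.
\item[(b)] \cite[Theorems 3.5, 6.4, 6.8]{BMS2} Cohen--Macaulay graphs are accessible. An accessible graph which is chordal or traceable is Cohen--Macaulay.
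\item[(c)] \cite{LMRR,BMRS2} $R/J_G$ satisfies $(S_2)$ if and only if $G$ is accessible.
\end{enumerate}
\end{Theorem}

A property lies in NP if it has certificates of polynomial size that can be verified in polynomial time. It lies in coNP if its negation lies in NP. Unsatisfiability of formulas in conjunctive normal form is coNP-complete. If a coNP-hard property lies in NP, then NP${}={}$coNP. See \cite{GJ}.

\section{Cones, whiskers and binomial edge ideals}\label{sec:con}

We give two constructions of Cohen--Macaulay graphs. Both rest on the following lemma, which is the inductive step of \cite[Theorem 5.11]{BMS2}.

\begin{Lemma}\label{lem:step}
Let $G$ be connected, and let $v$ be a vertex such that $G\setminus v$ has exactly two components. If $G\setminus v$, $G_v$ and $G_v\setminus v$ are Cohen--Macaulay, then so is $G$.
\end{Lemma}

\begin{proof}
Put $I_1=J_{G_v}$ and $I_2=(x_v,y_v)+J_{G\setminus v}$. Then $J_G=I_1\cap I_2$ by \cite[Lemma 4.8]{Oh}, and $I_1+I_2=(x_v,y_v)+J_{G_v\setminus v}$. In the exact sequence
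\[
0\longrightarrow R/J_G\longrightarrow R/I_1\oplus R/I_2\longrightarrow R/(I_1+I_2)\longrightarrow 0
\]
the middle term is Cohen--Macaulay of dimension $n+1$, and the right term is Cohen--Macaulay of dimension $n$. Hence $R/J_G$ has depth and dimension $n+1$.
\end{proof}

The first construction forms several cones at once. Take a complete graph on a nonempty set $Q$, a partially ordered subset $P\subseteq Q$, and connected graphs $H_p$ for $p\in P$, disjoint from each other and from $Q$. Let $G(Q,P)$ be obtained by joining every vertex of $H_p$ to every $q\in P$ with $q\leq p$. When $P$ is an antichain this is a generalized corona product; for that case compare \cite{AMS}.

\begin{Proposition}\label{prop:poset}
Assume that every $H_p$ is Cohen--Macaulay, and that
\begin{equation}\label{eq:cond}
P\neq Q,\quad\text{or $H_{p_0}$ is complete for some maximal element $p_0$ of $P$.}
\end{equation}
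Then $G=G(Q,P)$ is Cohen--Macaulay.
\end{Proposition}

\begin{proof}
We use induction on $|P|$. If $P=\emptyset$ or $P=Q=\{p_0\}$, then $G$ is complete. Otherwise $|Q|\geq2$. Choose a minimal element $v$ of $P$. If $P=Q$ we take $v\neq p_0$, which is possible because $p_0$ is maximal and $|P|\geq 2$.

The components of $G\setminus v$ are $H_v$ and $G(Q\setminus\{v\},P\setminus\{v\})$, and the latter satisfies \eqref{eq:cond}. Put
\[
Q'=N[v]=Q\cup\bigcup_{p\geq v}V(H_p),\qquad P'=\{p\in P:p\not\geq v\}.
\]
Since $P'$ is closed downwards in $P$, we have $G_v=G(Q',P')$ and $G_v\setminus v=G(Q'\setminus\{v\},P')$. Both satisfy \eqref{eq:cond}, since the vertices of $H_v$ do not lie in $P'$. Now apply the induction hypothesis and Lemma \ref{lem:step}.
\end{proof}

The second construction treats whiskers as switches. Let $W\subseteq V(G)$, and suppose that each $w\in W$ is adjacent to a chosen leaf $w'\notin W$. Let $V_0$ consist of all vertices other than the $w$ and $w'$. We call $W$ a \emph{set of switches} if $V_0$ is connected and each $w\in W$ has a neighbour in $V_0$.

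For $U\subseteq W$, a \emph{$U$-state} of $G$ is any graph obtained from $G[V_0]$ as follows. For each component $D$ of $G[U]$, add a nonempty set $L_D$ of new vertices, and make $L_D\cup(N(D)\cap V_0)$ a clique.

\begin{Proposition}\label{prop:switch}
Let $W$ be a set of switches of $G$. If all $U$-states are Cohen--Macaulay for all $U\subseteq W$, then $G$ is Cohen--Macaulay.
\end{Proposition}

\begin{proof}
We use induction on $|W|$. If $W=\emptyset$, then $G$ is its own state. Let $w\in W$. The components of $G\setminus w$ are $\{w'\}$ and $G\setminus\{w,w'\}$. The set $W\setminus\{w\}$ is a set of switches in each of the graphs
\[
G\setminus\{w,w'\},\qquad G_w,\qquad G_w\setminus w,
\]
with $V_0$ replaced by $V_0$, $V_0\cup\{w,w'\}$ and $V_0\cup\{w'\}$ respectively. By Lemma \ref{lem:step} and induction, it suffices to show that their states are states of $G$.

Let $U\subseteq W\setminus\{w\}$. A $U$-state of $G\setminus\{w,w'\}$ is a $U$-state of $G$. Let $D$ be the component of $G[U\cup\{w\}]$ containing $w$, and put $D'=D\setminus\{w\}$. The components of $G_w[U]$ are $D'$, if it is nonempty, and the other components of $G[U\cup\{w\}]$. The latter have the same neighbours in $G_w$ as in $G$. If $D'\neq\emptyset$, its neighbours in $G_w$ within $V_0\cup\{w,w'\}$ form the set $(N_G(D)\cap V_0)\cup\{w,w'\}$. If $D'=\emptyset$, this set is already a clique of $G_w$.

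Hence a $U$-state of $G_w$ is a $(U\cup\{w\})$-state of $G$ with $L_D=L_{D'}\cup\{w,w'\}$, where $L_\emptyset=\emptyset$. The same holds for $G_w\setminus w$, with $L_D=L_{D'}\cup\{w'\}$.
\end{proof}

\section{Binomial edge ideals and satisfiability}\label{sec:sat}

We now prove the main result. Let $\Phi$ be a formula in conjunctive normal form with variables $\xi_1,\ldots,\xi_k$, $k\geq 1$, and with $m$ clauses. The graph $G_\Phi$ is built in four steps.
\begin{enumerate}
\item Take a clique $Q=\{q_1,\ldots,q_k,c_1,\ldots,c_m\}$.
\item For each literal $\ell\in\{\xi_i,\neg\xi_i\}$ add two nonadjacent vertices $a_\ell,b_\ell$. Join both to $c_j$ whenever $\ell$ occurs in the $j$-th clause.
\item For each $i$, join both vertices of $\xi_i$ to both vertices of $\neg\xi_i$. These four vertices form an induced $4$-cycle $W_i$. Add a vertex $z_i$ adjacent to $q_i$, and join $q_i$ and $z_i$ to all of $W_i$.
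\item Attach a leaf to each $c_j$ and to each vertex of $W=W_1\cup\cdots\cup W_k$.
\end{enumerate}
The graph $G_\Phi$ is connected and has $10k+2m$ vertices.

\begin{Lemma}\label{lem:weak}
$G_\Phi$ is weakly chordal.
\end{Lemma}

\begin{proof}
Suppose that $X$ induces a cycle of length at least five, or the complement of one. Such a graph has no free vertex, no two vertices with the same neighbours, and no separating clique. Hence $X$ contains no leaf. It then contains at most one of $a_\ell,b_\ell$ for each $\ell$, and therefore no $z_i$. Since $X\setminus Q$ is connected, it lies in a single $W_i$ and has at most two elements. So $X$ contains a clique with $|X|-2$ vertices, which is impossible.
\end{proof}

\begin{Theorem}\label{the:sat}
Over any field the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G_\Phi$ is Cohen--Macaulay;
\item[(b)] $G_\Phi$ is unmixed;
\item[(c)] $\Phi$ is unsatisfiable.
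\end{enumerate}
If they fail, then $\depth R/J_{G_\Phi}\leq |V(G_\Phi)|$.
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b) holds for every graph.

(b) $\Rightarrow$ (c): Suppose that some assignment satisfies $\Phi$, and put
\[
T=Q\cup\{z_1,\ldots,z_k\}\cup\{a_\ell,b_\ell:\ell\text{ is false}\}.
\]
Then $|T|=4k+m$. The graph $G_\Phi\setminus T$ consists of $2k$ disjoint edges, which join the vertices of true literals to their leaves, and of $2k+m$ isolated leaves. Thus $c(T)=|T|$.

Each vertex of $T$ is adjacent to both $a_\ell$ and $b_\ell$ for some true literal $\ell$. For $c_j$ this holds because the $j$-th clause is satisfied, and for the other vertices it holds by step (3). So $T$ is a cut set, and $G_\Phi$ is not unmixed. Since $\dim R/P_T=|V(G_\Phi)|$, we also get the bound on the depth.

(c) $\Rightarrow$ (a): The set $W$ is a set of switches. Here $V_0$ consists of $Q$, the $z_i$ and the leaves at the $c_j$. By Proposition \ref{prop:switch} it suffices to show that a $U$-state $G'$ is Cohen--Macaulay, for any $U\subseteq W$.

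Put $U_i=U\cap W_i$. Let $H_{q_i}$ be the subgraph of $G'$ induced by $z_i$ and the sets $L_D$ with $D\subseteq U_i$. As $W_i$ is a $4$-cycle, there are two cases.
\begin{enumerate}
\item[(i)] $U_i$ is empty or connected. Then $H_{q_i}$ is complete.
\item[(ii)] $U_i=\{a_\ell,b_\ell\}$ for a literal $\ell$. Then $H_{q_i}$ is the union of two cliques meeting in $z_i$. It is Cohen--Macaulay by Theorem \ref{the:known}(a).
\end{enumerate}
Order $Q$ by the relations $c_j<q_i$, imposed whenever $c_j$ has a neighbour in $U_i$. In both cases, the neighbours outside $H_{q_i}$ of any vertex of $H_{q_i}$ are exactly the elements $q\leq q_i$. In case (ii) this uses that $a_\ell$ and $b_\ell$ have the same neighbours in $Q$. Taking for $H_{c_j}$ the leaf at $c_j$, we obtain $G'=G(Q,Q)$.

It remains to check \eqref{eq:cond}. Every $q_i$ is maximal, so we are done if case (i) occurs for some $i$. Otherwise $U$ selects one literal for each variable. Declare these literals true. Since $\Phi$ is unsatisfiable, some clause contains none of them. Its vertex $c_j$ is then maximal, and $H_{c_j}$ is complete. Hence $G'$ is Cohen--Macaulay by Proposition \ref{prop:poset}.
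\end{proof}

\begin{Theorem}\label{the:hard}
Fix any field $K$. Deciding whether $R/J_G$ is Cohen--Macaulay is coNP-hard, even for connected weakly chordal graphs. So is deciding any property which follows from Cohen--Macaulayness and implies unmixedness. Unmixedness, accessibility and $(S_2)$ are coNP-complete.
\end{Theorem}

\begin{proof}
The graph $G_\Phi$ can be computed from $\Phi$ in polynomial time. So hardness follows from Lemma \ref{lem:weak} and Theorem \ref{the:sat}. A failure of unmixedness or accessibility is certified by a single cut set, and $(S_2)$ is covered by Theorem \ref{the:known}(c).
\end{proof}

Under the exponential time hypothesis, satisfiability cannot be decided in time $2^{o(k+m)}$ \cite{IPZ}. Then none of these properties can be decided in time $2^{o(n)}$. So inspecting all subsets of $V(G)$ is an optimal test for accessibility, up to the constant in the exponent.

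We next draw the consequence for constructions. A \emph{rule} is a tuple $(G;G_1,\ldots,G_r)$, $r\geq0$, of connected graphs with at least one edge, such that
\[
|E(G_i)|<|E(G)|\ \text{ for all } i,\qquad \sum_i|E(G_i)|\leq|E(G)|.
\]
A set of rules \emph{generates} the smallest class of graphs which, for each rule, contains $G$ whenever it contains $G_1,\ldots,G_r$. The rules with $r=0$ supply the starting graphs. The gluings and cones of \cite{RR} form a set of rules in NP, if graphs with one vertex are left out of the list $G_1,\ldots,G_r$.

\begin{Corollary}\label{cor:rules}
Unless $\mathrm{NP}=\mathrm{coNP}$, no set of rules in $\mathrm{NP}$ generates exactly the connected Cohen--Macaulay graphs with at least one edge.
\end{Corollary}

\begin{proof}
A derivation of a graph with $e$ edges is a tree with at most $e$ levels, and the graphs on one level have at most $e$ edges in total. So it uses at most $e^2$ rules, and the generated class lies in NP. Now apply Theorem \ref{the:hard}.
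\end{proof}

\begin{Corollary}
Fix $\varepsilon>0$. It is coNP-hard to distinguish the connected graphs on $n$ vertices which are Cohen--Macaulay from those with
\[
\dim R/J_G-\depth R/J_G\geq n^{1-\varepsilon}.
\]
\end{Corollary}

\begin{proof}
Let $d=|V(G_\Phi)|$ and $r=d^{\lceil1/\varepsilon\rceil}$. Glue $r$ copies of $G_\Phi$ in a chain at distinct leaves. The resulting graph $G$ has $n=r(d-1)+1\leq r^{1+\varepsilon}$ vertices. We apply Theorems \ref{the:known}(a) and \ref{the:sat}. If $\Phi$ is unsatisfiable, then $G$ is Cohen--Macaulay. Otherwise
\[
\depth R/J_G\leq rd-2(r-1)=n+1-r,
\]
while $\dim R/J_G\geq n+1$ and $r\geq n^{1-\varepsilon}$.
\end{proof}

\section{Minimal separators and unmixed binomial edge ideals}\label{sec:sep}

Here we show that accessibility is easy to test once unmixedness is known. Throughout the section $G$ is connected and unmixed, and we use Lemma \ref{lem:basic}(b) without further mention.

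Fix a cut set $T$, and let $\KK$ be the set of the $|T|+1$ components of $G\setminus T$. For $X\subseteq V(G)$, let $h(X)$ be the set of members of $\KK$ that meet $X\cup N(X)$. For $\A\subseteq\KK$ put
\[
Z(\A)=\{t\in T:h(t)\subseteq\A\}.
\]
We call $\A$ \emph{tight} if $|Z(\A)|=|\A|-1$.

\begin{Lemma}\label{lem:tight}
If $X$ is connected, then $h(X)$ is tight. A nonempty intersection of tight sets is tight.
\end{Lemma}

\begin{proof}
Let $\emptyset\neq\A\subseteq\KK$ and $T'=T\setminus Z(\A)$. The members of $\KK\setminus\A$ are components of $G\setminus T'$, and there is at least one more. Hence $|T|+2-|\A|\leq|T'|+1$, that is,
\begin{equation}\label{eq:Z}
|Z(\A)|\leq|\A|-1.
\end{equation}

Let $X$ be connected. Passing from $T$ to $T\setminus X$ merges the members of $h(X)$ into one component and leaves the others unchanged. Now reduce $T\setminus X$ to a cut set $T''$ as in the proof of Lemma \ref{lem:basic}. A vertex $t$ removed in this process has $|h(t)|\geq2$, and all members of $h(t)$ lie in one current component. So $h(t)\subseteq h(X)$, and the number of components does not change. Thus $T\setminus T''\subseteq Z(h(X))$ and
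\[
|T\setminus T''|=c(T)-c(T'')=|h(X)|-1.
\]
By \eqref{eq:Z}, $h(X)$ is tight.

Finally let $\A$ and $\BB$ be tight, with $\A\cap\BB\neq\emptyset$. We have $Z(\A\cap\BB)=Z(\A)\cap Z(\BB)$ and $Z(\A\cup\BB)\supseteq Z(\A)\cup Z(\BB)$. Applying \eqref{eq:Z} to $\A\cup\BB$ gives $|Z(\A\cap\BB)|\geq|\A\cap\BB|-1$, so $\A\cap\BB$ is tight.
\end{proof}

For a minimal separator $S$, let $M(S)$ be the set of vertices of $S$ all of whose neighbours outside $S$ lie in full components. Take $T=S$ above. The set of full components is $\bigcap_{s\in S}h(s)$, which is tight. Hence
\begin{equation}\label{eq:M}
S\text{ has exactly }|M(S)|+1\text{ full components.}
\end{equation}

\begin{Lemma}\label{lem:side}
Let $A$ and $B$ be distinct full components of a minimal separator $S$. Let $q\in M(S)$, and let $a\in A$ be a neighbour of $q$ with $S\not\subseteq N(a)$. Let $D$ be the component of $G\setminus N[a]$ containing $B$. Put $X=N(D)\cap A$, $\DD=h(D)$ and $Z=Z(\DD)$, formed with respect to $T=S$. Then:
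\begin{enumerate}
\item[(a)] $N(D)=(S\setminus Z)\cup\{q\}\cup X$, and $q\in Z$.
\item[(b)] The components of $G\setminus N(D)$ are $D$, the members of $\KK\setminus\DD$, and $|X|+1$ subsets of $A$. All full components of $S$ belong to $\DD$.
\item[(c)] Every $x\in A\setminus N[a]$ satisfies $N(x)\cap S\subseteq N(a)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $B$ is full, $D$ contains the nonempty set $S\setminus N(a)$, and $N(D)=(S\cap N(a))\cup X$. It follows that $\DD$ contains all full components, and that
\begin{equation}\label{eq:incl}
Z\supseteq(S\setminus N(a))\cup\{q\}.
\end{equation}
Every member of $\DD$ other than $A$ avoids $N[a]$, so it lies in $D$. Therefore the components of $G\setminus N(D)$ are $D$, the members of $\KK\setminus\DD$, and some number $r$ of subsets of $A$. As $\DD$ is tight, $|\KK\setminus\DD|=|S|-|Z|$.

Each vertex of $N(D)$ is adjacent to $a$ and to a vertex of $D$, so $N(D)$ is a cut set. Counting its components gives
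\[
r=|X|+|Z|-|S\setminus N(a)|\geq|X|+1.
\]
On the other hand, $G\setminus(S\cup X)$ has $|S|$ components outside $A$, the $r$ components just found, and at least one more if $A\cap D\neq\emptyset$. It has at most $|S|+|X|+1$ components. Hence $r=|X|+1$, equality holds in \eqref{eq:incl}, and $A\cap D=\emptyset$. This proves (a) and (b). A vertex of $A\setminus N[a]$ with a neighbour in $S\setminus N(a)$ would lie in $D$, which proves (c).
\end{proof}

\begin{Theorem}\label{the:local}
Let $G$ be connected and unmixed. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G$ is accessible, that is, $R/J_G$ satisfies $(S_2)$;
\item[(b)] every minimal separator has exactly two full components;
\item[(c)] for all distinct nonadjacent vertices $a,b$, the set $N(a)\cap N(b)$ has at most two full components.
\end{enumerate}
In particular, $(S_2)$ can be decided in polynomial time for unmixed binomial edge ideals.
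\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): If $S$ and $S\setminus\{s\}$ are cut sets, then $c(S\setminus\{s\})=c(S)-1$. So $s$ has neighbours in exactly two components of $G\setminus S$, and at most two components are full.

(b) $\Rightarrow$ (a): Let $T$ be a nonempty cut set. Choose an inclusion-minimal tight set $\A$ with $|\A|\geq2$. One exists, because $h(t)$ is tight for $t\in T$. By Lemma \ref{lem:tight}, a connected set $X$ with $|h(X)\cap\A|\geq2$ satisfies $\A\subseteq h(X)$.

Suppose that $\A$ has three distinct members $A,B,C$. Choose an inclusion-minimal $S\subseteq T$ separating $A$ from $B$. Let $A'\supseteq A$ and $B'\supseteq B$ be the corresponding full components of $S$. Since $B\notin h(A')$, we have $C\notin h(A')$, and likewise $C\notin h(B')$. For $s\in S$ the set $X=A'\cup\{s\}\cup B'$ is connected. So $C\in h(X)$, and $s$ has a neighbour in $C$. Thus $C$ lies in a third full component of $S$, contrary to (b).

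Hence $|\A|=2$, and $Z(\A)$ consists of one vertex $t$. Then $c(T\setminus\{t\})=c(T)-1$, so $T\setminus\{t\}$ is a cut set.

(b) $\Rightarrow$ (c) is immediate.

(c) $\Rightarrow$ (b): Suppose that $S$ has distinct full components $A_1,A_2,A_3$. By \eqref{eq:M} we can choose $q\in M(S)$. Let $a_i\in A_i$ be a neighbour of $q$. If two of the $a_i$ are adjacent to all of $S$, their common neighbourhood is $S$, contrary to (c). So we may assume that Lemma \ref{lem:side} applies to $a_1$ and to $a_2$. Let $D_i,X_i,\DD_i,Z_i$ be the resulting sets, and put
\[
Y=N(D_1)\cup N(D_2)=\bigl(S\setminus(Z_1\cap Z_2)\bigr)\cup\{q\}\cup X_1\cup X_2.
\]
By Lemma \ref{lem:side}(b), $G\setminus Y$ has $|X_i|+1$ components inside $A_i$ for $i=1,2$. Each member of $\KK\setminus(\DD_1\cap\DD_2)$ is also a component. There are $|S|-|Z_1\cap Z_2|$ of these, because $\DD_1\cap\DD_2$ is tight. One further component contains $A_3$. Altogether $c(Y)\geq|Y|+2$, a contradiction.
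\end{proof}

\section{Binomial edge ideals of chordal and traceable graphs}\label{sec:easy}

We finish with two classes in which the Cohen--Macaulay property has an explicit description.

Let $G$ be connected and chordal. We use the following standard facts \cite{BP,Ga}. There is a tree whose nodes are the maximal cliques of $G$, such that the cliques containing any given vertex form a subtree. We say that an edge $\{F,F'\}$ of this tree \emph{carries} $F\cap F'$. The sets carried by the edges are exactly the minimal separators. Also, every intersection graph of subtrees of a tree is chordal.

For $T\subseteq V(G)$, the nodes and edges whose sets are not contained in $T$ form a forest. It is the union of the subtrees of the vertices outside $T$, so its components correspond to those of $G\setminus T$. In particular, let $F$ be a maximal clique and $C$ a component of $G\setminus F$. Then $N(C)$ is carried by the first edge on the path from the corresponding component of the forest to $F$. So $N(C)$ is a minimal separator properly contained in $F$, and distinct components give distinct edges.

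Consider the following conditions.
\begin{enumerate}
\item[(C1)] Every minimal separator $S$ has exactly two full components, and exactly one vertex $\mu(S)\in S$ has no neighbour in any other component of $G\setminus S$.
\item[(C2)] $c(S\cup S')\leq|S\cup S'|+1$ for all minimal separators $S,S'$.
\item[(C3)] If $a,x$ are distinct nonadjacent vertices in one full component of a minimal separator $S$, and $a$ is adjacent to $\mu(S)$, then $N(x)\cap S\subseteq N(a)$.
\item[(C4)] Every maximal clique $F$ with $c(F)\leq|F|$ contains a vertex $q$ such that $N(q)\cap C$ is a clique, possibly empty, for each component $C$ of $G\setminus F$.
\end{enumerate}

Assume (C1), and call $\mu(S)$ the \emph{label} of $S$. No two edges of the tree carry the same set $S$, since their ends would give three full components of $S$. Let $\sigma(T)$ and $\kappa(T)$ be the numbers of minimal separators and of maximal cliques contained in $T$. Counting the nodes and edges of the forest gives
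\begin{equation}\label{eq:euler}
c(T)=1+\sigma(T)-\kappa(T).
\end{equation}
If $v\in S$ and $v\neq\mu(S)$, then $v$ has a neighbour in a component $C$ which is not full, and $N(C)$ is a smaller minimal separator containing $v$. By induction,
\begin{equation}\label{eq:label}
\text{every $v\in S$ is the label of a minimal separator contained in $S$.}
\end{equation}

Let $\Gamma$ be the graph on the minimal separators in which distinct $S,S'$ are adjacent if $\mu(S)=\mu(S')$ and $S\cup S'$ is a clique.

\begin{Lemma}\label{lem:forest}
Assume {\rm(C1)} and {\rm(C2)}. Then $\Gamma$ is a forest, and $\{S,S'\}\mapsto S\cup S'$ is a bijection from its edges to the maximal cliques $F$ with $c(F)>|F|$.
\end{Lemma}

\begin{proof}
Let $\{S,S'\}$ be an edge and $F=S\cup S'$. By \eqref{eq:label} we have $\sigma(F)\geq|F|+1$. By (C2) and \eqref{eq:euler} we have $\sigma(F)-\kappa(F)\leq|F|$. Since $F$ is a clique, it must be maximal, and $c(F)=\sigma(F)=|F|+1$. In particular, $S,S'$ is the only pair of minimal separators in $F$ with equal labels. Conversely, a maximal clique with $\sigma(F)=c(F)>|F|$ contains such a pair. This gives the bijection.

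The part of $\Gamma$ with a given label is an intersection graph of subtrees, where $S$ is represented by the cliques containing it. So $\Gamma$ is chordal. If $S,S',S''$ formed a triangle, their union would be a clique, hence equal to $S\cup S'$. This contradicts the uniqueness of the pair. So $\Gamma$ is a forest.
\end{proof}

\begin{Lemma}\label{lem:clique}
Assume {\rm(C1)} and {\rm(C3)}, and let $F$ be a maximal clique with $c(F)\leq|F|$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $F$ is contained in a cut set;
\item[(b)] every vertex of $F$ has two nonadjacent neighbours in one component of $G\setminus F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that every vertex of $F$ has a neighbour outside $F$, since otherwise both conditions fail. Then $F$ is a union of minimal separators. As $\sigma(F)=c(F)\leq|F|$, it follows from \eqref{eq:label} that each $q\in F$ labels exactly one minimal separator $S_q\subseteq F$. Accordingly we write the components of $G\setminus F$ as $C_q$, $q\in F$, with $N(C_q)=S_q$. If $s\in S_q\setminus\{q\}$, then $S_s\subsetneq S_q$ by \eqref{eq:label}. For such $q$ and $s$ we claim:
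\begin{enumerate}
\item[(i)] If $p\neq q$, then every neighbour $a\in C_p$ of $q$ is adjacent to $s$.
\item[(ii)] Let $a,b\in C_q$ be distinct nonadjacent neighbours of $q$. If $s$ has a neighbour $x\in C_q$ outside $N(a)\cap N(b)$, then $s$ is adjacent to $a$ and $b$.
\end{enumerate}
In (i) we have $S_q\subsetneq S_p$. So the full component of $S_q$ containing $F\setminus S_q$ also contains $C_p$. Now apply (C3) to $S_q$, the vertex $a$ and any $x\in F\setminus S_p$. In (ii), condition (C3) shows that $a$ and $b$ have the same neighbours in $S_q$. This settles the case $x\in\{a,b\}$. Otherwise $x$ is nonadjacent to one of them, and (C3) applies again.

(a) $\Rightarrow$ (b): Let $T\supseteq F$ be a cut set. We show, by descending induction on $|S_s|$, that each $s\in F$ has two neighbours which lie in one $C_p$ and in distinct components of $G\setminus T$. The vertex $s$ has neighbours in two components of $G\setminus T$. If both lie in $C_s$, we are done. Otherwise $s$ has a neighbour $x\in C_q\setminus T$ with $q\neq s$. By induction $q$ has a pair $a,b\in C_p$ of the required kind. If $p\neq q$, then $s$ is adjacent to $a$ and $b$ by (i). If $p=q$, the same holds by (ii), because $N(a)\cap N(b)\subseteq T$.

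(b) $\Rightarrow$ (a): For each $p\in F$ having two nonadjacent neighbours in $C_p$, choose such a pair $U_p$. We show, by the same induction, that each $s\in F$ is adjacent to both vertices of some $U_p$. Let $x,x'\in C_q$ be nonadjacent neighbours of $s$. If $q=s$, take $U_s$. Otherwise $q$ is adjacent to both vertices of some $U_p$. If $p\neq q$, use (i). If $p=q$, then $x$ and $x'$ are not both common neighbours of this pair, because $G$ has no induced $4$-cycle. So (ii) applies.

The union $U$ of the pairs is an independent set. A cut set given by Lemma \ref{lem:basic}(a) for $U$ therefore contains $F$.
\end{proof}

\begin{Theorem}\label{the:chordal}
Let $G$ be a connected chordal graph. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G$ is Cohen--Macaulay;
\item[(b)] $G$ satisfies {\rm(C1)--(C4)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b): The graph $G$ is accessible. So (C1) follows from Theorem \ref{the:local} and \eqref{eq:M}, (C2) from Lemma \ref{lem:basic}(b), and (C3) from Lemma \ref{lem:side}(c).

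By Lemma \ref{lem:clique}, it remains to show that a maximal clique $F$ contained in a cut set $T$ has $c(F)>|F|$. Let $C$ be a component of $G\setminus F$. As $N(C)$ is a cut set, $G\setminus N(C)$ has $|N(C)|$ components besides $C$. Applying Lemma \ref{lem:basic}(b) to $N(C)\cup(T\cap C)$, we see that $G[C\setminus T]$ has at most $|T\cap C|+1$ components. Summing over $C$ gives
\[
|T|+1=c(T)\leq|T\setminus F|+c(F),
\]
as required.

(b) $\Rightarrow$ (a): Let $T$ be a cut set. By (C4) and Lemma \ref{lem:clique}, every maximal clique $F\subseteq T$ has $c(F)>|F|$. Let $Y\subseteq T$ be a union of minimal separators, and let $\Gamma_Y$ be the subgraph of $\Gamma$ induced by the minimal separators contained in $Y$. By Lemma \ref{lem:forest} it is a forest with $\sigma(Y)$ vertices and $\kappa(Y)$ edges. So it has $c(Y)-1$ components, by \eqref{eq:euler}. The label is constant on each component, and every vertex of $Y$ occurs as a label.

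Let $S,S'\subseteq T$ have the same label, and take $Y=S\cup S'$. By (C2), $\Gamma_Y$ has at most $|Y|$ components, so $S$ and $S'$ lie in the same one. Hence $\Gamma_T$ has exactly one component for each vertex of $T$, and $c(T)=|T|+1$. Thus $G$ is unmixed. It is accessible by Theorem \ref{the:local}, and Cohen--Macaulay by Theorem \ref{the:known}(b).
\end{proof}

We turn to traceable graphs, which were studied from the viewpoint of K\"onig type in \cite{HHM}. They include all connected bipartite Cohen--Macaulay graphs \cite[Corollary 6.9]{BMS2}.

\begin{Theorem}\label{the:trace}
Let $1,2,\ldots,n$ be a Hamiltonian path of $G$. Then $G$ is Cohen--Macaulay if and only if the following conditions hold.
\begin{enumerate}
\item[(T1)] If $i<j<k$ and $\{i,k\}\in E(G)$, then $N[j]\subseteq N[i]\cup N[k]$.
\item[(T2)] The vertices $1$ and $n$ are free. For each $j<n$, there is no set $U\subseteq[n]\setminus\{j,j+1\}$ with $|U|\leq4$ such that $j$ and $j+1$ each have neighbours in two components of $G[U]$.
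\item[(T3)] If $i<j<k<l$ and $\{i,k\},\{j,l\}\in E(G)$, then $\{i,l\}\in E(G)$.
\end{enumerate}
Moreover, $G$ is unmixed if and only if {\rm(T1)} and {\rm(T2)} hold.
\end{Theorem}

\begin{proof}
Deleting a set $T$ from the path leaves at most $|T|+1$ intervals. There are exactly $|T|+1$ if and only if $T$ avoids $1$ and $n$ and contains no two consecutive vertices. By Lemma \ref{lem:basic}(a), condition (T2) says that this holds for all cut sets. Hence $G$ is unmixed if and only if (T2) holds and, for each cut set $T$, the components of $G\setminus T$ are intervals.

The last property is equivalent to (T1). Indeed, assume (T1), and let $\{i,k\}$ be an edge of $G\setminus T$ with $i<j<k$. All neighbours of $j$ outside $T$ lie in the component of this edge, so $j\notin T$. Conversely, suppose that $u\in N[j]\setminus(N[i]\cup N[k])$ violates (T1). Take a cut set separating $u$ from $\{i,k\}$. If the component of $i$ and $k$ were an interval, it would contain $j$ and hence $u$, which is impossible.

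Now let $G$ be unmixed. By Theorem \ref{the:known}(b) we must show that accessibility is equivalent to (T3).

Suppose that $i,j,k,l$ violate (T3). By (T1) we have $l\in N[i]\cup N[k]$ and $i\in N[j]\cup N[l]$. So $j$ and $k$ are common neighbours of $i$ and $l$. Let $S$ be an inclusion-minimal set separating $i$ from $l$; it contains $j$ and $k$. If $S\setminus\{s\}$ were a cut set, the component containing $i$ and $l$ would be an interval. It would contain both $j$ and $k$, which is impossible. So $G$ is not accessible.

Conversely, suppose that $G$ is not accessible. By Theorem \ref{the:local}, some minimal separator $S$ has three full components. They are intervals $A<B<C$. Then $j=\max A+1$ and $k=\min C-1$ lie in $S$, and $j<k$. Choose a neighbour $i\in A$ of $k$ and a neighbour $l\in C$ of $j$. These four vertices violate (T3).
\end{proof}

A graph is \emph{weakly closed}, or a cocomparability graph, if it has a labelling in which $j\in N[i]\cup N[k]$ for every edge $\{i,k\}$ and all $i<j<k$. Such graphs can be recognized in polynomial time \cite{Go}.

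\begin{Corollary}
The Cohen--Macaulay property can be decided in polynomial time for connected graphs which are chordal, traceable or weakly closed. No Hamiltonian path needs to be given.
\end{Corollary}

\begin{proof}
A chordal graph has at most $n$ maximal cliques, and a clique tree can be found in polynomial time \cite{BP}. So (C1)--(C4) can be tested in polynomial time.

A traceable Cohen--Macaulay graph is weakly closed by (T1). Conversely, a weakly closed graph with $c(T)\leq|T|+1$ for all $T$ is traceable \cite{DKS}. So in the last two classes a Cohen--Macaulay graph has both properties. We first test whether $G$ is weakly closed. We then apply the polynomial algorithm of \cite{DDKS}, which finds a Hamiltonian path in a weakly closed graph whenever one exists. If both steps succeed, we test (T1)--(T3).
\end{proof}

\begin{Example}
Take the cone of $v$ over a path $u,a,b,w$, and attach leaves to $a$ and $b$. The minimal separators are $\{a\}$, $\{b\}$, $\{a,v\}$ and $\{b,v\}$, with labels $a,b,v,v$. The maximal clique $F=\{a,b,v\}$ has $c(F)=4$, and all other maximal cliques contain a free vertex. Conditions {\rm(C1)--(C4)} hold, so the graph is Cohen--Macaulay.

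Now take two disjoint cones over paths with three vertices, and join the two apexes by an edge. This chordal graph satisfies {\rm(C1)--(C3)}, but the new edge violates {\rm(C4)}. The graph is not unmixed, so {\rm(C4)} cannot be omitted.
\end{Example}

\end{document}
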